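\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\fm{\mathfrak m}
\def\im{\sqrt{-1}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\title[Stability for the geometric Navier--Stokes equations]{Almost Lipschitz stability in the inverse problem for the geometric Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

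\begin{abstract}
We study the recovery of a compact Riemannian manifold, and of a variable viscosity on it, from the Navier--Stokes system with sources and final time observations in an open set. Either the manifold is closed and the set is arbitrary, or the manifold has a no-slip boundary contained in the set. We prove H\"older stability with every exponent below one, in all dimensions $n\ge2$, under smooth a priori bounds alone. For the linearized problem we show that no H\"older estimate holds. The proof uses short, strong forces to carry a weak vortex into the unknown region, which turns the measurements into internal data.
\end{abstract}
\maketitle

\section{Introduction}

A viscous incompressible fluid on a Riemannian manifold $(M,g)$, started from rest, obeys
\begin{equation}\label{NS}
\begin{cases}
\p_tu+\nabla_uu+Lu+dp=f,&\text{in }[0,T]\times M,\\
d^*u=0,&\text{in }[0,T]\times M,\\
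u=0,&\text{on }[0,T]\times\p M\text{ and on }\{0\}\times M.
\end{cases}
\end{equation}
The velocity $u$ and the force $f$ are written as 1-forms, $p$ is the pressure and $L$ is the viscous operator. Systems of this kind describe flows on a planet or a membrane, and their geometric study goes back to \cite{EM}.

Kian, Oksanen and Zhao \cite{KOZ} asked whether $(M,g)$ can be found by forcing the fluid in an open set $\omega$ and observing it there at time $T$. Their uniqueness theorem starts by linearizing at the fluid at rest. This leaves an inverse problem for a linear diffusion, and such problems are typically so unstable that uniqueness says little about measurements of finite precision.

We show that the instability comes from the linearization. For the nonlinear system, the manifold and the viscosity depend on the data in an almost Lipschitz way.

\subsection{Notations and main results}
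Fix $n\ge2$ and $T>0$. The accessible region is an $n$-dimensional Riemannian manifold $(\omega,g_0)$ with compact, possibly empty, boundary, and with a smooth positive function $\mu_0$. We also fix a nonempty open set $\omega'\Subset\omega$ containing that boundary. A \emph{model} is a triple $\cM=(M,g,L)$ with the following properties.
\begin{itemize}
\item $(M,g)$ is a smooth compact connected Riemannian $n$-manifold which contains $\omega$ as an open subset, and $\p M\subset\omega$.
\item $L=\mu\nabla^*\nabla+L'$, where $\mu>0$ is a smooth function and $L'$ is a first order differential operator on 1-forms with smooth coefficients.
\item $g=g_0$ and $\mu=\mu_0$ on $\omega$.
\end{itemize}
If $M$ is closed, $\omega$ may be an arbitrarily small ball. Admissible operators include the Hodge Laplacian $L=-\Delta_H=dd^*+d^*d$ used in \cite{KOZ}. They also include the physical operator $-2\operatorname{div}(\mu\operatorname{Def}u)$ with variable viscosity, which has the required form on coclosed $u$.

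An \emph{a priori class} $\cK$ consists of finitely many manifolds $M$ and, on each of them, a set of pairs $(g,L)$ as above that is compact in the $C^\infty$ topology. For two models $\cM_j=(M_j,g_j,L_j)$ we put
\[
d_k(\cM_1,\cM_2)=\min\Big\{1,\ \inf_\Phi\big(\norm{\Phi^*g_2-g_1}_{C^k}+\norm{\Phi^*\mu_2-\mu_1}_{C^k}\big)\Big\},
\]
where $\Phi$ runs over the diffeomorphisms $M_1\to M_2$ that equal the identity on $\omega'$. In particular, $d_k<1$ implies that the manifolds are diffeomorphic.

Fix an integer $m\ge0$, and for $1\le r\le\infty$ let
\[
\mathbb B_r=\{f\in C_c^\infty((0,T]\times\omega;T^*\omega):\ \norm f_{C^m}\le r\}.
\]
For large $f$ we work with Leray--Hopf solutions (see Section \ref{sec:NS}), which exist but need not be unique. The local source-to-final value map is therefore set valued:
\[
\cN(f)=\{u(T)|_\omega:\ u\text{ is a Leray--Hopf solution of \eqref{NS}}\}.
\]
We compare the data of two models by
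\[
e(f)=\inf_{v_j\in\cN_j(f)}\norm{v_1-v_2}_{L^2(\omega)},\qquad
\varepsilon_r=\sup_{0\ne f\in\mathbb B_r}\frac{e(f)}{\norm f_{C^m}}.
\]
Thus $\varepsilon_r$ is a relative error, and for linear maps it would be the operator norm of the difference. Since $e(f)$ is an infimum, the results hold however the solutions are selected.

\begin{theorem}\label{thm:main}
Let $\cK$ be an a priori class, let $k,m\ge0$ be integers, and let $0<\theta<1$ and $q>0$. There is $C>0$ such that
\[
d_k(\cM_1,\cM_2)\le C\big(\varepsilon_r^{\,\theta}+r^{-q}\big)
\]
for all $\cM_1,\cM_2\in\cK$ and $1\le r\le\infty$. In particular, $d_k(\cM_1,\cM_2)\le C\varepsilon_\infty^{\,\theta}$.
\end{theorem}

There is no hypothesis on geodesics, convexity, analyticity or topology. As $q$ is arbitrary, an error of order $\delta$ is reached with sources of size $\delta^{-\kappa}$, for any $\kappa>0$.

Strongly forced flows can be very sensitive to the coefficients, so one may suspect that the estimate depends on ill-conditioned experiments. The next theorem, which implies Theorem \ref{thm:main}, shows that it does not. Finitely many sources suffice, and for them the direct problem is almost Lipschitz as well.

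\begin{theorem}\label{thm:finite}
Let $\cK$ be an a priori class and let $k,m\ge0$ and $N\ge3$ be integers. There are $C,\tau_0>0$ with the following property. For each $\cM_1\in\cK$ and $0<\tau\le\tau_0$ there is a set $\cF_\tau\subset\mathbb B_{C\tau^{-m-2}}$ of at most $C\tau^{-n-1}$ sources such that, for all $\cM_2\in\cK$:
\begin{enumerate}
\item[(i)] if $e(f)\le\tau^N$ for all $f\in\cF_\tau$, then $d_k(\cM_1,\cM_2)\le C\tau^{N-2}$;
\item[(ii)] if $M_2=M_1$ and the coefficients of $(g_1,L_1)$ and $(g_2,L_2)$ differ by at most $\tau^{N+2}$ in the supremum norm, then $\norm{v_1-v_2}_{L^2(\omega)}\le C\tau^N$ for all $f\in\cF_\tau$ and $v_j\in\cN_j(f)$.
\end{enumerate}
\end{theorem}

The nonlinearity is indispensable. Let $\cP f=u(T)|_\omega$, where $u$ solves the Stokes system, that is, \eqref{NS} without the term $\nabla_uu$.

\begin{theorem}\label{thm:linear}
Let $M=(\mathbb R/2\pi\mathbb Z)^n$, and let $\omega=\{\abs{x^1}<1\}$ and $\omega'=\{\abs{x^1}<1/2\}$ carry the flat metric. There is a sequence of pairs of models $\cM_\ell^\pm=(M,g_\ell^\pm,-\Delta_H)$, all in one a priori class, such that for every $q>0$
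\[
\norm{\cP_\ell^+-\cP_\ell^-}_{L^1(0,T;L^2(\omega))\to L^2(\omega)}
=o\big(d_0(\cM_\ell^-,\cM_\ell^+)^q\big),\qquad\ell\to\infty,
\]
and $d_0(\cM_\ell^-,\cM_\ell^+)>0$.
\end{theorem}

\begin{remark}
We do not treat no-slip walls outside $\omega$. Our flows have large Reynolds number, and we suppress their boundary layers by forcing near $\p M$. The uniqueness theorem of \cite{KOZ} allows inaccessible walls, uses only small sources and does not assume that $g|_\omega$ is known. It is therefore not contained in our results, and we do not use it.
\end{remark}

\subsection{Comparison to previous literature}
The closest work is \cite{KOZ}, which treats a unit viscosity by spectral theory and the Boundary Control method, and gives no stability estimate. For Euclidean domains, uniqueness of the viscosity from stationary boundary data is proved in \cite{HLW,IY,LUW}. The Lipschitz estimate in \cite{FDJN} is of Bukhgeim--Klibanov type, and estimates of that type use the solution on the whole domain at one instant. We know of no earlier stability estimate for the recovery of a manifold from a viscous flow.

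For linear equations on general manifolds the known moduli of continuity are much weaker. In Gel'fand's problem, stability was obtained by compactness in \cite{AKKLT}, and with a double logarithmic modulus in \cite{BKL,BILL,Lu}. H\"older estimates are available under assumptions on the geodesics, as in \cite{SU}. For elliptic and parabolic problems, exponential instability is the rule \cite{Ma,KRS}. Uniqueness in the smooth anisotropic Calder\'on problem has recently been announced \cite{OAI}, but that problem is subject to the same instability. The symmetry argument in our proof of Theorem \ref{thm:linear} follows an idea of Mandache \cite{Ma}.

That nonlinearity can help to determine a geometry was shown for wave equations in \cite{KLU}, and H\"older stability for a coefficient of a semilinear wave equation is proved in \cite{LLPT}. For fluids, \cite{UYZ} uses pressure waves of the compressible Euler system, and \cite{LZ} uses the trajectories of a vortex dipole. In these works signals travel along curves dictated by the medium. In our problem they are steered by the source.

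The steering comes from control theory. Short, strong forces producing a potential flow are the basis of Coron's return method \cite{Co,CF} and of Lagrangian controllability \cite{GH,LSZ}. Our boundary corrector is that of Kato \cite{Ka}. The recovery of a metric from jets of solutions known in the interior is the idea used for hybrid imaging in \cite{BU}. Harmonic functions with prescribed jets also play a central role in \cite{LLS}.

The new step is the passage from local measurements to internal data. Let $\Pi$ be the Leray projection. Suppose that a force in $\omega$ moves the fluid by a diffeomorphism $\phi$, and that a weak perturbation $\alpha$, created in a ball $B\subset\omega$, is carried along. The velocity of the perturbation becomes $\Pi\phi_*\alpha$. Testing it against a form $\beta$ supported in $\omega$ gives
\begin{equation}\label{idea}
\inner{\Pi\phi_*\alpha,\beta}=\int_B\alpha(\phi^*X_\beta)\,dV_0,\qquad X_\beta=(\Pi\beta)^\sharp .
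\end{equation}
As $\alpha$ varies, we read off the potential flow $X_\beta$ in the chart $\phi:B\to M$, and $\phi(B)$ can be placed anywhere. Unique continuation is needed only to choose finitely many forces. It is never applied to the data.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains two lemmas on coclosed forms. In Section \ref{sec:NS} we construct expansions at high Reynolds number and compare them with Leray--Hopf solutions. In Section \ref{sec:data} we define $\cF_\tau$ and recover the terms of the expansion from the data. Theorems \ref{thm:main} and \ref{thm:finite} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:linear} in Section \ref{sec:linear}.

\section{Preliminaries}\label{sec:prelim}

We write $\inner{\cdot,\cdot}$ and $\norm\cdot$ for the $L^2$ product and norm, and $dV_0$ for the volume density of $g_0$. For a 1-form $u$, the operators $\nabla_u$, $\iota_u$ and $\cL_u$ refer to the vector field $u^\sharp$. Recall that
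\begin{equation}\label{cartan}
\nabla_uu=\iota_udu+\tfrac12d\abs u^2,\qquad \cL_ub=\iota_udb+d\iota_ub .
\end{equation}
Pull-backs of 1-forms and of vector fields are taken in their own tensor type, and $\phi_*=(\phi^{-1})^*$. Constants in $\lesssim$ may depend on $\cK,T,k,m,N$, but not on $\tau$ or on the models in $\cK$. We use the following interpolation inequality on compact manifolds and bounded Lipschitz domains: for every $l$ and $0<\kappa<1$ there is $l'$ such that
\begin{equation}\label{interp}
\norm v_{C^l}\le C\norm v_{L^2}^{1-\kappa}\norm v_{C^{l'}}^\kappa .
\end{equation}

The Leray projection $\Pi$ is the orthogonal projection onto the coclosed 1-forms tangent to $\p M$. One has $\Pi b=b-dw$, where $w$ solves a Neumann problem for $d^*dw=d^*b$. Hence $\Pi$ is bounded on each Sobolev space $H^l$, $l\ge 0$, and $d\Pi b=db$. Off the support of $\beta$, the field $X_\beta=(\Pi\beta)^\sharp$ is the gradient of a harmonic function. If $\beta$ is coclosed and compactly supported in the interior, then $X_\beta=\beta^\sharp$.

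Let $\rho$ be the distance to $\p M$. Fix $\rho_0>0$ such that $\{\rho\le2\rho_0\}$ is a collar contained in $\omega'$. This collar is the same in all models. If $\p M=\emptyset$, we set $\rho=\infty$ and $C_h=0$ below, and all conditions near the boundary are void.

\begin{lemma}\label{lem:cut}
For $0<h\le\rho_0$ there is a linear operator $C_h$, acting on smooth coclosed forms $v$ on the collar that are tangent to $\p M$, with the following properties. The form $C_hv$ is coclosed, is supported in $\{\rho<h\}$ and equals $v$ on $\{\rho\le h/2\}$. Moreover,
\[
\abs{\nabla^lC_hv}\le C(l)\,h^{-l}\norm v_{C^l(\{\rho\le h\})},\qquad l\ge0 .
\]
\end{lemma}

\begin{proof}
In boundary normal coordinates write $dV_0=J\,d\rho\,dS$ and $v^\sharp=v^\rho\p_\rho+v'$, where $dS$ is the volume density of $\p M$. Let $\chi\in C_c^\infty([0,1))$ equal $1$ on $[0,1/2]$, and set
\[
(C_hv)^\sharp=\chi(\rho/h)v^\sharp+h^{-1}\chi'(\rho/h)J^{-1}\int_0^\rho Jv'\,d\tilde\rho .
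\]
Since $v^\rho=0$ on $\p M$ and $d^*v=0$, we have $Jv^\rho=-\int_0^\rho\operatorname{div}_{\p M}(Jv')\,d\tilde\rho$. So the divergences of the two terms cancel. The integral and its tangential derivatives are $O(\rho)$, which gives the estimate.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $D\Subset M^{\rm int}$ be a coordinate ball and $K\subset M^{\rm int}\setminus\overline D$ a compact set. There are a finite dimensional space $E\subset C_c^\infty\Omega^1(D)$ and $C>0$ as follows. For $x\in K$, $\xi\in T_xM$ and a symmetric trace-free endomorphism $S$ of $T_xM$, there is $\beta\in E$ with
\[
X_\beta(x)=\xi,\qquad\nabla X_\beta(x)=S,\qquad\norm\beta\le C(\abs\xi+\abs S).
\]
The same $E$ and $C$ serve for all metrics close to $g$.
\end{lemma}

\begin{proof}
Surjectivity of a linear map is an open condition and $K$ is compact. It is thus enough to attain each $(\xi,S)$ at one point $x$ with some $\beta\in C_c^\infty\Omega^1(D)$. Near $x$ we have $X_\beta=-\nabla w$, where $d^*dw=d^*\beta$ and $\p_\rho w|_{\p M}=0$. Here $d^*\beta$ can be any function in $C_c^\infty(D)$ with zero mean.

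Suppose that a functional $\Lambda(w)=dw(\xi)+\inner{S,\nabla^2w(x)}_g$, with $S$ symmetric and trace-free, vanishes on all these $w$. It annihilates constants, so the Neumann problem $d^*dv=\Lambda$ has a distribution solution $v$. Then $\inner{v,d^*\beta}=\Lambda(w)=0$ for all $\beta$, so $v$ is constant on $D$. By unique continuation for harmonic functions, $v$ is constant on the connected set $M^{\rm int}\setminus\{x\}$. Subtracting this constant, we may assume that $v$ is supported at $x$.

By ellipticity, $d^*d$ raises the order of a nonzero distribution supported at $x$ by exactly two. Hence $v=c\delta_x$ and $\Lambda(w)=c\,d^*dw(x)$ for all smooth $w$. As $S$ is trace-free, $c=0$. Thus $\Lambda=0$, which proves the claim.
\end{proof}

\section{Navier--Stokes system at high Reynolds number}\label{sec:NS}

In this section we consider, for $0<\nu\le1$,
\begin{equation}\label{NSnu}
\p_tu+\nabla_uu+\nu Lu+dp=F,\qquad d^*u=0,\qquad u|_{\p M}=0,\qquad u(0)=0 .
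\end{equation}

\subsection{Leray--Hopf solutions}
Let $\mathcal V$ be the space of smooth coclosed 1-forms with compact support in $M^{\rm int}$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. The form $Q(u,v)=\inner{Lu,v}$ extends to $V\times V$ and satisfies
\begin{equation}\label{garding}
Q(u,u)\ge c\norm{\nabla u}^2-C\norm u^2 .
\end{equation}
A \emph{Leray--Hopf solution} of \eqref{NSnu} is a weakly continuous curve $u$ in $H$, square integrable in $V$, such that for all $t$
\begin{gather}
\inner{u(t),U(t)}=\int_0^t\Big(\inner{u,\p_tU+\nabla_uU}-\nu Q(u,U)+\inner{F,U}\Big),\label{weak}\\
\tfrac12\norm{u(t)}^2+\nu\int_0^tQ(u,u)\le\int_0^t\inner{F,u}.\label{energy}
\end{gather}
Here $U$ is any smooth time dependent coclosed form that vanishes near $\p M$. Such solutions exist globally in every dimension by Hopf's Galerkin argument \cite{Ho}, applied with a basis whose span is $C^1$ dense in $\mathcal V$. That argument needs only \eqref{garding}, the cancellation $\inner{\nabla_uu,u}=0$ and Rellich's theorem.

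We recall the classical relative energy estimate.

\begin{lemma}\label{lem:rel}
Let $U$ be smooth, coclosed and zero near $\p M$, with $U(0)=0$ and
\[
\p_tU+\nabla_UU+\nu LU+dP=\tilde F
\]
for some smooth function $P$. Then every Leray--Hopf solution $u$ of \eqref{NSnu} satisfies
\[
\norm{u(t)-U(t)}\le C\int_0^t\norm{F-\tilde F},\qquad t\le1,
\]
where $C$ depends only on $\cK$ and $\sup\abs{\nabla U}$.
\end{lemma}

\begin{proof}
Put $w=u-U$. Add \eqref{energy} to the energy identity of $U$, subtract \eqref{weak}, and insert the equation of $U$. Since $\inner{U,\nabla_wU}=0$, this gives
\[
\tfrac12\norm{w(t)}^2+\nu\int_0^tQ(w,w)\le\int_0^t\Big(\inner{F-\tilde F,w}-\inner{w,\nabla_wU}\Big).
\]
The claim follows from \eqref{garding} and Gr\"onwall's inequality.
\end{proof}

\subsection{Asymptotic solutions}\label{sec:exp}
From now on $\cM_1,\cM_2\in\cK$, and an index $j$ refers to $\cM_j$. The construction has two inputs.
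\begin{itemize}
\item A \emph{stirring} $a$ is a smooth 1-form depending on $t\in[0,1]$, compactly supported in $\omega\setminus\p M_1$ and zero for $t\le1/4$.
\item A \emph{probe} is a form $\alpha\in C_c^\infty\Omega^1(\omega\setminus\p M_1)$.
\end{itemize}
Fix $\vartheta\in C_c^\infty(0,1/4)$ with integral one. We expand in $z=(\sigma,\nu)$, where $\sigma$ is the amplitude of the probe. Multi-indices $\gamma$ are written as $00,10,01,11,\dots$, so that $z^{10}=\sigma$ and $z^{01}=\nu$.

Put $b_{j,00}=0$. For $\abs\gamma\le N$ we define $b_{j,\gamma}$, $a_\gamma$ and $U_{j,\gamma}$ by induction on $\abs\gamma$. For $\gamma\ne00$, let $b_{j,\gamma}(0)=0$ and
\begin{equation}\label{rec}
(\p_t+\cL_{U_{j,00}})b_{j,\gamma}=\delta_{\gamma,10}\,\vartheta\alpha-L_jU_{j,\gamma-01}
-\sum_{\substack{\gamma'+\gamma''=\gamma\\ \gamma',\gamma''\ne00}}\iota_{U_{j,\gamma'}}db_{j,\gamma''}.
\end{equation}
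The term with $L_j$ is omitted when $\gamma-01$ has a negative entry. Further, let
\begin{equation}\label{rec2}
a_{00}=a-C_{\rho_0}\Pi_1a,\qquad a_\gamma=-C_{\rho_0}\Pi_1b_{1,\gamma}\ \ (\gamma\ne00),\qquad U_{j,\gamma}=\Pi_j(a_\gamma+b_{j,\gamma}).
\end{equation}
The transport equation \eqref{rec} needs no boundary condition, because $U_{j,00}$ is tangent to $\p M_j$. The forms $a_\gamma$ are supported in $\omega$ and are the same for both models. Both projections $\Pi_j$ fix the range of $C_{\rho_0}$. Consequently
\begin{equation}\label{props}
\begin{aligned}
U_{1,\gamma}&=0&&\text{on }\{\rho\le\rho_0/2\},\\
U_{1,\gamma}-U_{2,\gamma}&=\Pi_1b_{1,\gamma}-\Pi_2b_{2,\gamma}&&\text{on }\omega,\text{ if }\gamma\ne00 .
\end{aligned}
\end{equation}
All these forms vanish near $t=0$, and we extend them by zero to $t<0$.

Only finitely many stirrings will be used, and each step of the induction loses finitely many derivatives. So for every $l$ there is $s$ such that
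\begin{equation}\label{bounds}
\norm\alpha_{C^s}\lesssim1\quad\Longrightarrow\quad
\norm{a_\gamma}_{C^l}+\norm{b_{j,\gamma}}_{C^l}+\norm{U_{j,\gamma}}_{C^l}\lesssim1,
\end{equation}
with norms on $[0,1]\times M_j$. We fix a large $l$, depending only on $n$, $N$ and $m$, and a corresponding $s$. All probes will satisfy $\norm\alpha_{C^s}\lesssim1$.

Set $A=\sum z^\gamma a_\gamma$, $b_j=\sum z^\gamma b_{j,\gamma}$, $U_j=\sum z^\gamma U_{j,\gamma}$, and
\[
F_j=\p_tA+\iota_{U_j}dA+\sigma\vartheta\alpha .
\]
The forces $F_j$ are supported in $\omega$, and $F_1$ does not depend on $\cM_2$. We claim that, for some smooth $P_j$,
\begin{equation}\label{approx}
\p_tU_j+\nabla_{U_j}U_j+\nu L_jU_j+dP_j=F_j+O(\abs z^{N+1})
\end{equation}
uniformly on $[0,1]\times M_j$. Indeed, $U_j-A-b_j$ is exact. By \eqref{cartan}, the left side equals
\[
\p_tA+\iota_{U_j}dA+\big(\p_tb_j+\iota_{U_j}db_j+\nu L_jU_j\big)
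\]
modulo exact forms. By \eqref{rec}, the bracket equals $\sigma\vartheta\alpha$ modulo exact forms and monomials of degree larger than $N$.

\subsection{Comparison with Leray--Hopf solutions}
Let $z\in\tau\{1,\dots,N+1\}^2$ with $\tau$ small, and write
\[
W=(U_1-U_2)|_\omega,\qquad\fm(t)=\norm W_{C^3([0,t]\times\{\rho\le\rho_0\})}.
\]
If $\p M_1=\emptyset$, then $\fm=0$.

\begin{lemma}\label{lem:compare}
Let $t_0\le1$, and let $u_j$ be any Leray--Hopf solution of \eqref{NSnu} on $[0,t_0]\times M_j$ with $F=F_1$. Then $\norm{u_1(t_0)-U_1(t_0)}\lesssim\tau^{N+1}$. If $\fm(t_0)\le\tau^{1/2}$, then also
\[
\norm{u_2(t_0)-U_2(t_0)}\lesssim\tau^{N+1}+\int_0^{t_0}\norm W_{L^2(\omega)}+\tau^{1/4}\fm(t_0).
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{props}, \eqref{approx} and Lemma \ref{lem:rel}.

For the second, note that $\norm{F_1-F_2}=\norm{\iota_WdA}\lesssim\norm W_{L^2(\omega)}$. Put $h=\tau^{1/2}$, $Z=C_hU_2$ and $\fm=\fm(t_0)\le h$. On $\{\rho\le h\}$ we have $U_2=-W$, so Lemma \ref{lem:cut} gives
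\[
\abs Z+\abs{\p_tZ}\lesssim\fm,\qquad\abs{\nabla Z}\lesssim\fm/h\le1,\qquad\abs{\nabla^2Z}\lesssim\fm/h^2 .
\]
The form $\hat U=U_2-Z$ is coclosed, vanishes near $\p M_2$ and has bounded gradient. Replacing $U_2$ by $\hat U$ changes the left side of \eqref{approx} by
\[
-\p_tZ-\nabla_{U_2}Z-\nabla_Z\hat U-\nu L_2Z .
\]
Each of these terms is $O(\fm)$, since $\nu\lesssim h^2$. Each is supported in $\{\rho\le h\}$, a set of volume $O(h)$. So these terms, and $Z$ itself, have $L^2$ norm $O(\tau^{1/4}\fm)$. Now apply Lemma \ref{lem:rel} to $\hat U$.
\end{proof}

\section{Recovery of the expansion from the data}\label{sec:data}

\subsection{Choice of the sources}
Fix $y_0\in\omega'$ with $\rho(y_0)>\rho_0$. Fix also coordinate balls $B\Subset B^+\Subset\omega'\cap\{\rho>\rho_0\}$ centered at $y_0$, with coordinates $y\in(-\pi,\pi)^n$.

A \emph{move} is a finite sum $c(t)=\sum_\ell\vartheta_\ell(t)\beta_\ell$ with $\vartheta_\ell\in C_c^\infty(0,1/4)$ and $\beta_\ell\in C_c^\infty\Omega^1(\omega\setminus\p M_1)$. Let $\phi_j^c$ be the flow of $(\Pi_jc-C_{\rho_0}\Pi_1c)^\sharp$ from time $0$ to time $1/4$. It is a volume preserving diffeomorphism of $M_j$. The reversed move $\bar c(t)=-c(1/4-t)$ produces $(\phi_j^c)^{-1}$ on both manifolds.

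\begin{lemma}\label{lem:reach}
If $x\in M_1$ and $\rho(x)>\rho_0$, then $\phi_1^c(y_0)=x$ for some move $c$.
\end{lemma}

\begin{proof}
Moves can be concatenated and reparametrized, so the maps $\phi_1^c$ form a group. It contains the flows of the fields $(\Pi_1\beta-C_{\rho_0}\Pi_1\beta)^\sharp$. On $\{\rho>\rho_0\}$ these fields equal $X_{1,\beta}$, and they span each tangent space by Lemma \ref{lem:jets}. By the inverse function theorem, each orbit meets $\{\rho>\rho_0\}$ in an open set. As $\{\rho>\rho_0\}$ is connected, it lies in a single orbit.
\end{proof}

By compactness we can choose moves $c_1,\dots,c_I$ and balls $B_i\Subset B_i^+\subset B$ centered at $y_0$ such that, with $\phi_{j,i}=\phi_j^{c_i}$,
\[
\phi_{1,i}(\overline{B_i^+})\subset\{\rho>\rho_0\},\qquad\text{and the sets }O_i=\phi_{1,i}(B_i)\text{ cover }M_1\setminus\omega' .
\]
These choices remain valid for models close to $\cM_1$. So do the spaces from Lemma \ref{lem:jets} and the partition of unity used below. As $\cK$ is compact, finitely many choices serve the whole class, and all constants are uniform.

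We use the stirrings
\[
(c_i,\bar c_{i'},0)\quad\text{and}\quad(c_i,0,\bar c_i),\qquad1\le i,i'\le I.
\]
The three entries are the moves performed on $[\frac14,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$.

To define the probes, let $\psi\in C_c^\infty(B^+)$ equal $1$ on $B$, and let $\psi_i\in C_c^\infty(B_i^+)$ equal $1$ on $B_i$. Put $G_{j,i}=\phi_{j,i}^*g_j$. The probes are the real and imaginary parts of
\begin{align}
&(1+\abs\xi)^{-s}\psi(y)e^{\im\,\xi\cdot y}dy^\ell,&&\xi\in\mathbb Z^n,\ \abs\xi\le1/\tau,\ 1\le\ell\le n,\label{P1}\\
&\alpha_{i,\lambda}=d^*_{G_{1,i}}\big(\psi_ie^{\im\,\lambda y^1}dy^1\wedge dy^2\big),&&1\le i\le I,\ \lambda\in\{0,1,2,3,4\}.\label{P2}
\end{align}

For each of these stirrings and probes, each $z=(\sigma,\nu)\in\tau\{1,\dots,N+1\}^2$ and each $t_0\in\tau\mathbb N\cap(0,1]$, define
\begin{equation}\label{source}
f(t)=\nu^{-2}F_1\Big(t_0+\frac{t-T}\nu\Big),\qquad0\le t\le T .
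\end{equation}
We take $\tau_0$ so small that $\nu<\min\{T,1\}$, and let $\cF_\tau$ be the set of these sources. There are $O(\tau^{-n-1})$ of them. By \eqref{bounds}, they satisfy $\norm f_{C^m}\lesssim\tau^{-m-2}$.

Let $u$ be a Leray--Hopf solution of \eqref{NS} with the source \eqref{source}. It vanishes up to time $T-\nu t_0$, by \eqref{garding} and \eqref{energy}. Therefore
\begin{equation}\label{scale}
\tilde u(t)=\nu\,u\big(T+\nu(t-t_0)\big),\qquad0\le t\le t_0,
\end{equation}
is a Leray--Hopf solution of \eqref{NSnu} with $F=F_1$, and $\tilde u(t_0)=\nu u(T)$.

\subsection{Determination of the terms of the expansion}

\begin{proposition}\label{prop:coef}
Suppose that $e(f)\le\tau^N$ for all $f\in\cF_\tau$, and put $\eta=\tau^{N-1}$. If $\tau_0$ is small enough, then for all our stirrings and probes
\[
\sup_{0\le t\le1}\norm{\Pi_1b_{1,\gamma}(t)-\Pi_2b_{2,\gamma}(t)}_{L^2(\omega)}\lesssim\eta,\qquad\gamma\in\{10,11\}.
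\]
\end{proposition}

\begin{proof}
Fix $z\in\tau\{1,\dots,N+1\}^2$ and put $D(t)=\sup_{t'\le t}\norm{W(t')}_{L^2(\omega)}$. The function $\fm$ is continuous and nondecreasing, and $\fm(0)=0$. Let $[0,t_*]$ be the largest subinterval of $[0,1]$ on which $\fm\le\tau^{1/2}$, and let $t\le t_*$.

Let $t_0\in\tau\mathbb N\cap(0,t]$. By the hypothesis and \eqref{scale}, there are Leray--Hopf solutions with force $F_1$ on the two manifolds whose values at $t_0$ differ by $O(\tau^{N+1})$ in $L^2(\omega)$. Lemma \ref{lem:compare} gives
\begin{equation}\label{grid}
\norm{W(t_0)}_{L^2(\omega)}\lesssim\tau^{N+1}+\int_0^tD+\tau^{1/4}\fm(t).
\end{equation}
For any $t'\le t$, consider the Lagrange polynomial of $W$ at the $N+1$ largest points of $\tau\mathbb Z$ not exceeding $t'$. It approximates $W(t')$ with error $O(\tau^{N+1})$, by \eqref{bounds}. Since $W=0$ at nonpositive times, \eqref{grid} holds with $D(t)$ on the left. Gr\"onwall's inequality yields
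\[
D(t)\lesssim\tau^{N+1}+\tau^{1/4}\fm(t).
\]

Let $\kappa=1/(4N+4)$. By \eqref{bounds} and \eqref{interp} on $[-1,t]\times\{\rho\le\rho_0\}$, we have $\fm(t)\lesssim D(t)^{1-\kappa}$. By Young's inequality, for each $\epsilon>0$,
\[
\tau^{1/4}D^{1-\kappa}\le\epsilon D+C_\epsilon\tau^{N+1}.
\]
Hence $D(t)\lesssim\tau^{N+1}$. It follows that $\fm(t_*)\lesssim\tau^N$, so $\fm(t_*)<\tau^{1/2}$ for small $\tau$. Thus $t_*=1$.

For each $t$, the map $z\mapsto W(t)$ is an $L^2(\omega)$ valued polynomial of degree at most $N$. We have shown that it is $O(\tau^{N+1})$ on the grid $\tau\{1,\dots,N+1\}^2$. Its coefficient of $z^\gamma$ is therefore $O(\tau^{N+1-\abs\gamma})$. We conclude by \eqref{props}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:finite}}\label{sec:proof}

Until the last subsection we assume the hypothesis of Theorem \ref{thm:finite}(i), with $\tau_0$ small. We write $O(\eta^{1-})$ for a quantity bounded by $C_\theta\eta^\theta$ for every $\theta<1$. We write $v\approx w$ if $v-w=O(\eta^{1-})$ in every $C^l$ norm. The maps $\phi_{j,i}^{\pm1}$ are bounded in every $C^l$, uniformly over $\cK$. Fix an open set $\omega''$ with $\omega'\Subset\omega''\Subset\omega$.

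\subsection{Reconstruction of potential flows in Lagrangian charts}
In this subsection $(\phi_1,\phi_2)$ denotes one of the pairs
\[
(\phi_{1,i},\ \phi_{2,i}),\qquad(\phi_{1,i'}^{-1}\circ\phi_{1,i},\ \phi_{2,i'}^{-1}\circ\phi_{2,i}).
\]
These are the flows of $U_{j,00}^\sharp$ at the times $1/2$ and $3/4$, for the stirring $(c_i,\bar c_{i'},0)$.

\begin{lemma}\label{lem:fields}
We have $\phi_1^*X_{1,\beta}\approx\phi_2^*X_{2,\beta}$ on $B$, uniformly for $\beta$ in a bounded subset of $C_c^\infty\Omega^1(\omega\setminus\p M_1)$.
\end{lemma}

\begin{proof}
The fluid is not stirred while the probe is injected. So \eqref{rec} gives $b_{j,10}=(\phi_j)_*\alpha$ at the relevant time. Since $\Pi_j$ is symmetric and $\phi_j$ preserves volume,
\[
\inner{\Pi_jb_{j,10},\beta}=\int_{M_j}\big((\phi_j)_*\alpha\big)(X_{j,\beta})\,dV_{g_j}=\int_{B^+}\alpha(\phi_j^*X_{j,\beta})\,dV_0 .
\]
This is \eqref{idea}. Put $Y=\phi_1^*X_{1,\beta}-\phi_2^*X_{2,\beta}$ on $B^+$. Proposition \ref{prop:coef} gives $\abs{\int\alpha(Y)\,dV_0}\lesssim\eta$ for each probe.

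Write $dV_0=J_0\,dy$ and $v=\psi J_0Y^\ell$. The probes \eqref{P1} show that the Fourier coefficients of $v$ satisfy
\begin{equation}\label{four}
\abs{\hat v(\xi)}\lesssim(1+\abs\xi)^s\eta
\end{equation}
for $\abs\xi\le1/\tau$. The function $v$ does not depend on the probe and is bounded in every $C^l$. Hence $\abs{\hat v(\xi)}\le C_q(1+\abs\xi)^{-q}$ for all $q$ and $\xi$. The case $q=N-1$ extends \eqref{four} to $\abs\xi>1/\tau$. A weighted geometric mean of the two bounds gives
\[
\abs{\hat v(\xi)}\le C\eta^\theta(1+\abs\xi)^{s\theta-q(1-\theta)} .
\]
As $q$ is arbitrary, $v\approx0$.
\end{proof}

The next lemma says that a particle which reaches the accessible region in one model does so in the other, at almost the same place.

\begin{lemma}\label{lem:return}
Let $y\in B$. If one of the points $\phi_1(y)$, $\phi_2(y)$ lies in $K_0=\overline{\omega''}\cap\{\rho\ge\rho_0\}$, then both lie in $\omega$ and their distance is $O(\eta^{1-})$.
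\end{lemma}

\begin{proof}
Put $x_j=\phi_j(y)$ and suppose that $x_1\in K_0$. The other case is identical. Take coordinates in $\omega\setminus\p M_1$, centered at $x_1$, in which $dV_0$ is the Lebesgue measure. By cutting off stream forms, we find divergence free fields $Z$ and $Z'$, compactly supported in this chart, with
\[
\abs{Z(x_1)}=1,\qquad Z'(x)=(x^1,\dots,x^{n-1},(1-n)x^n)\quad\text{on }\supp Z .
\]
They can be chosen in a bounded family as $x_1$ ranges over $K_0$. For $\beta=Z^\flat$ we have $X_{j,\beta}=Z$ for both $j$, and likewise for $Z'$.

Evaluate Lemma \ref{lem:fields} at $y$. For $Z$ it gives $\abs{Z(x_2)}\gtrsim1$, so $x_2\in\supp Z$. For $Z'$ it gives $Z'(x_2)=O(\eta^{1-})$, and this bounds the distance from $x_2$ to $x_1$.
\end{proof}

\subsection{Reconstruction of the metric in the charts}
In this subsection and the next, we fix $i$ and abbreviate $\phi_j=\phi_{j,i}$ and $G_j=G_{j,i}$. On $B^+$ both $G_j$ have the volume density $dV_0$.

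\begin{proposition}\label{prop:metric}
We have $G_1\approx G_2$ on $B_i^+$.
\end{proposition}

\begin{proof}
Fix three disjoint coordinate balls in $\omega\setminus\p M_1$, and a smaller concentric ball inside each. Let $y\in B_i^+$. One of the three balls, say $D$, contains neither $\phi_1(y)$ nor $\phi_2(y)$. We apply Lemma \ref{lem:jets} on $M_1$, with the smaller ball inside $D$ and the compact set $\{\rho\ge\rho_0\}\setminus D$.

Let $S$ be a $G_1$-symmetric trace-free endomorphism of $T_yB$ of norm at most one. We obtain $\beta$, in a fixed bounded set, such that the fields $Y_j=\phi_j^*X_{j,\beta}$ satisfy
\[
Y_1(y)=0,\qquad\nabla Y_1(y)=S .
\]
Since $\phi_2(y)\notin\supp\beta$, the 1-form $G_2(Y_2,\cdot)=\phi_2^*\Pi_2\beta$ is closed near $y$. By Lemma \ref{lem:fields}, the differential of $G_2(Y_1,\cdot)$ at $y$ is $O(\eta^{1-})$. As $Y_1(y)=0$, this means that
\[
G_2(Sv,w)-G_2(Sw,v)=O(\eta^{1-})\qquad\text{for unit vectors }v,w .
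\]

Choose a $G_1$-orthonormal basis in which $G_2(y)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Let $S$ interchange two basis vectors and annihilate the others. This shows that all differences of the eigenvalues are $O(\eta^{1-})$. Their product is one, because the volume densities agree. Hence $G_1(y)-G_2(y)=O(\eta^{1-})$, and \eqref{interp} completes the proof.
\end{proof}

\subsection{Reconstruction of the viscosity in the charts}
We now measure the damping of the probe while it rests in $O_i$. Put $\tilde\mu_j=\mu_j\circ\phi_j$.

\begin{proposition}\label{prop:visc}
We have $\tilde\mu_1\approx\tilde\mu_2$ on $B_i$.
\end{proposition}

\begin{proof}
We compare the stirrings ${\rm I}=(c_i,0,\bar c_i)$ and ${\rm II}=(c_i,\bar c_i,0)$, with the same probe $\alpha$. They agree up to time $1/2$. During the pause $[\frac12,\frac34]$ of I we have $U_{j,00}=0$. By \eqref{rec} and \eqref{rec2}, all terms with $\abs\gamma=1$ are then constant in time, and $\p_tb_{j,11}=-R_j$, where
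\[
R_j=\big(L_jU_{j,10}+\iota_{U_{j,10}}db_{j,01}+\iota_{U_{j,01}}db_{j,10}\big)\big|_{t=1/2}.
\]
After the pause, the terms of I with $\abs\gamma\le1$ are those of II delayed by $1/4$. So for $\frac12\le t\le\frac34$, the difference $b^{\rm I}_{j,11}(t+\frac14)-b^{\rm II}_{j,11}(t)$ solves the homogeneous transport equation. Its initial value is $-R_j/4$, and it is transported by $\phi_j^{-1}$. Therefore
\[
b^{\rm I}_{j,11}(1)-b^{\rm II}_{j,11}(\tfrac34)=-\tfrac14\phi_j^*R_j .
\]
Let $Z$ be a smooth vector field, compactly supported in $B_i^+$ and divergence free for $dV_0$. Then $Z^\flat$, taken with respect to $g_0$, is fixed by both $\Pi_j$. Proposition \ref{prop:coef} with $\gamma=11$ gives
\begin{equation}\label{Rest}
\Big|\int(\phi_1^*R_1-\phi_2^*R_2)(Z)\,dV_0\Big|\lesssim\eta\norm Z .
\end{equation}
Since $R_j$ is linear in $\alpha$, this holds also for the complex probes \eqref{P2} and for complex $Z$.

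Let $\alpha=\alpha_{i,\lambda}$ and $t=1/2$, so that $b_{j,10}=(\phi_j)_*\alpha$. The form $b_{1,10}$ is coclosed and supported in $\{\rho>\rho_0\}$. Hence $a_{10}=0$ and $U_{1,10}=b_{1,10}$. The form $b_{2,10}$ vanishes near $\p M_2$, and $d^*b_{2,10}\approx0$ by Proposition \ref{prop:metric}. Elliptic regularity for the Neumann problem gives $U_{2,10}=\Pi_2b_{2,10}\approx b_{2,10}$.

The forms $b_{j,01}$ and $U_{j,01}$ do not depend on the probe. It follows that
\[
\phi_j^*R_j\approx\mathcal D_j\alpha\quad\text{on }B_i^+,
\]
where $\mathcal D_j$ is a second order differential operator, independent of $\alpha$, with scalar principal symbol $\tilde\mu_j\abs\xi^2_{G_j}$.

For $\varphi\in C_c^\infty(B_i^+)$, let $Z_\lambda$ be the vector field $G_1$-dual to
\[
d^*_{G_1}\big(\varphi e^{-\im\,\lambda y^1}dy^1\wedge dy^2\big).
\]
It is divergence free for $dV_0$. The function
\[
\lambda\mapsto\int\big((\mathcal D_1-\mathcal D_2)\alpha_{i,\lambda}\big)(Z_\lambda)\,dV_0
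\]
is a polynomial of degree at most four. Its coefficient of $\lambda^4$ is $\int\varphi\,\psi_iw\,dV_0$, where
\[
w=\abs\zeta_{G_1}^2\big(\tilde\mu_1\abs{dy^1}^2_{G_1}-\tilde\mu_2\abs{dy^1}^2_{G_2}\big),\qquad
\zeta=\iota_{\operatorname{grad}_{G_1}y^1}(dy^1\wedge dy^2).
\]
By \eqref{Rest}, the values of the polynomial at $\lambda=0,\dots,4$ are $O(\eta^{1-})\norm\varphi_{H^1}$. The same is then true of its coefficients. Thus $\psi_iw=O(\eta^{1-})$ in $H^{-1}$. This function has a fixed compact support and is bounded in every $C^l$, so Sobolev interpolation gives $\psi_iw\approx0$. Since $\zeta$ vanishes nowhere and $G_1\approx G_2$, the claim follows.
\end{proof}

\subsection{Reconstruction of the entire manifold}

\begin{proof}[Proof of Theorem \ref{thm:finite}(i)]
Let $\Phi_0$ be the identity on $O_0=\omega''$, and let $\Phi_i=\phi_{2,i}\circ\phi_{1,i}^{-1}$ on $O_i$ for $i\ge1$. By Propositions \ref{prop:metric} and \ref{prop:visc},
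\begin{equation}\label{local}
\Phi_i^*g_2\approx g_1,\qquad\Phi_i^*\mu_2\approx\mu_1\qquad\text{on }O_i,\quad0\le i\le I .
\end{equation}

These maps almost agree on overlaps. Let $x=\phi_{1,i}(y)=\phi_{1,i'}(y')$ with $y\in B_i$ and $y'\in B_{i'}$. Then $\phi_{1,i'}^{-1}\phi_{1,i}(y)=y'\in K_0$. By Lemma \ref{lem:return}, the point $\phi_{2,i'}^{-1}\phi_{2,i}(y)$ is within $O(\eta^{1-})$ of $y'$. Applying $\phi_{2,i'}$, we see that $\Phi_i(x)$ is within $O(\eta^{1-})$ of $\Phi_{i'}(x)$. If $x\in O_i\cap O_0$ with $i\ge1$, then $x\in K_0$, and the lemma shows directly that $\Phi_i(x)$ is within $O(\eta^{1-})$ of $x$.

Take a partition of unity $\chi_0,\dots,\chi_I$ on $M_1$ with $\supp\chi_0\subset O_0$ and $\supp\chi_i\subset O_i\setminus\overline{\omega'}$ for $i\ge1$. Embed $M_2$, or its double if it has a boundary, in a Euclidean space. Let $\pi$ be the retraction of a tubular neighborhood. By \eqref{interp}, $\Phi_i\approx\Phi_{i'}$ on $\supp\chi_i\cap\supp\chi_{i'}$. Hence
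\[
\Phi=\pi\Big(\sum_i\chi_i\Phi_i\Big)
\]
is well defined, equals the identity on $\omega'$, and satisfies $\Phi\approx\Phi_i$ on $\supp\chi_i$. For $x\in O_i\setminus\omega'$, the point $\Phi_i(x)$ stays at a fixed positive distance from $\p M_2$. So $\Phi$ maps $M_1$ into $M_2$, and the interior into the interior. By \eqref{local},
\begin{equation}\label{global}
\Phi^*g_2\approx g_1,\qquad\Phi^*\mu_2\approx\mu_1\qquad\text{on }M_1 .
\end{equation}

In particular $\Phi$ is a local diffeomorphism. It is the identity near the boundary, and both manifolds are compact and connected, so it is a covering map. To count its sheets, suppose that $\Phi(x)=y_0$, and choose $i$ with $\chi_i(x)\ne0$. Then $\Phi_i(x)$ is within $O(\eta^{1-})$ of $y_0$, which is an interior point of $K_0$. The point $x$ is also within $O(\eta^{1-})$ of $y_0$: this is clear if $i=0$, and follows from Lemma \ref{lem:return} if $i\ge1$. Thus $x\in\omega'$ and $x=\Phi(x)=y_0$. So $\Phi$ is a diffeomorphism.

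Finally, take $\theta=(N-2)/(N-1)$ in \eqref{global}. Since $\eta=\tau^{N-1}$, we obtain $d_k(\cM_1,\cM_2)\lesssim\tau^{N-2}$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:finite}(ii)]
By \eqref{interp} and the a priori bounds, the coefficients of the two models differ by $O(\tau^{N+1})$ in any fixed $C^l$ norm. Subtract the equations \eqref{rec} and \eqref{rec2} for $j=1,2$. The differences solve transport equations and Neumann problems. Their data are controlled, with a finite loss of derivatives, by the differences of the coefficients and of the terms already constructed. By induction and \eqref{bounds},
\[
\norm{U_{1,\gamma}-U_{2,\gamma}}_{C^3([0,1]\times M_1)}\lesssim\tau^{N+1},\qquad\abs\gamma\le N .
\]
Lemma \ref{lem:compare} then applies. It shows that any two Leray--Hopf solutions with force $F_1$, one for each model, differ by $O(\tau^{N+1})$ in $L^2(\omega)$ at time $t_0$. Dividing by $\nu\ge\tau$, as in \eqref{scale}, gives the claim.
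\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varepsilon_r\le1$. Choose $N$ with
\[
\frac{N-2}{N+m+2}\ge\theta,\qquad\frac{N-2}{m+2}\ge q .
\]
Let $C_0$ be the constant of Theorem \ref{thm:finite}, and put
\[
\tau_*=\max\big\{(C_0/r)^{1/(m+2)},\ (C_0\varepsilon_r)^{1/(N+m+2)}\big\}.
\]
If $\tau_*<\tau\le\tau_0$, then $\cF_\tau\subset\mathbb B_r$, and $e(f)\le C_0\tau^{-m-2}\varepsilon_r\le\tau^N$ for all $f\in\cF_\tau$. Hence $d_k\lesssim\tau^{N-2}$. The same bound is trivial for $\tau>\tau_0$, since $d_k\le1$. Letting $\tau\downarrow\tau_*$ proves the theorem.
\end{proof}

\section{Instability for the Stokes system}\label{sec:linear}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\chi\in C_c^\infty(2,2\pi-2)$ be nonzero, with $0\le\chi\le1$. For $\ell\in\mathbb N$ and $0<\delta\le1/2$, set
\[
g^\pm=\big(1\pm\delta\chi(x^1)\cos(\ell x^2)\big)\abs{dx}^2 .
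\]
On a closed manifold $\Pi$ commutes with $\Delta_H$. Therefore
\[
\cP^\pm f=\int_0^TK_\pm(T-t)f(t)\,dt,\qquad K_\pm(t)\alpha=\big(e^{t\Delta_H^\pm}\Pi_\pm\alpha\big)\big|_\omega ,
\]
and the operators $K_\pm(t)$ are self-adjoint on $L^2\Omega^1(\omega)$. Put $D(t)=K_+(t)-K_-(t)$.

\emph{The data are close.} Let $\alpha\in L^2\Omega^1(\omega)$ and $w(t)=e^{t\Delta_H^+}\Pi_+\alpha-e^{t\Delta_H^-}\Pi_-\alpha$. Then $\norm{w(t)}\le C\norm\alpha$. In the flat strip $\{\abs{x^1}<2\}$ we have $d^*w=0$, and the components of $dw$ solve the heat equation with zero initial data. Extend $dw$ by zero to $t<0$. Interior estimates, first for the heat equation and then for the Laplacian, give
\[
\norm{D(t)\alpha}_{H^q(\omega)}\le C_q\norm\alpha,\qquad0\le t\le T,
\]
for all $q$, uniformly in $\ell$ and $\delta$. Let $E$ be the projection onto the Fourier modes in $x^2$ with frequency less than $\ell/2$ in absolute value. Then $\norm{(1-E)D(t)}\le C_q\ell^{-q}$. By self-adjointness, the same bound holds for $D(t)(1-E)$.

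The translation $x^2\mapsto x^2+\pi/\ell$ interchanges $g^+$ and $g^-$, so it anticommutes with $D(t)$. Thus $D(t)$ couples only frequencies that differ by an odd multiple of $\ell$, and $ED(t)E=0$. We conclude that
\[
e_\ell:=e^{-\ell}+\sup_{\delta\le1/2}\ \sup_{t\le T}\norm{D(t)}=O(\ell^{-q})\qquad\text{for every }q .
\]
For large $\ell$ write $e_\ell=\ell^{-\lambda_\ell}$, so that $\lambda_\ell\to\infty$. Choose $\delta=\delta_\ell=\ell^{-\sqrt{\lambda_\ell}}$, and let $g_\ell^\pm$ be the resulting metrics. They converge to the flat metric in $C^\infty$, so together with it they form an a priori class. Moreover,
\begin{equation}\label{close}
\norm{\cP_\ell^+-\cP_\ell^-}\le e_\ell=\delta_\ell^{\sqrt{\lambda_\ell}} .
\end{equation}

\emph{The models are far apart.} A diffeomorphism equal to the identity on $\omega'$ preserves the cylinder $M\setminus\omega'$. It also fixes the points $(\frac12,0,\dots,0)$ and $(2\pi-\frac12,0,\dots,0)$. Their flat distance within the cylinder is $l_0=2\pi-1$, and the straight segment between them has $g^-$-length at most $l_0-\frac\delta2\int\chi$.

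Consider any path in the cylinder joining these points. If it stays in $\{\abs{x^2}\le1/\ell\}$, then $g^+\ge\abs{dx}^2$ along it, and its $g^+$-length is at least $l_0$. Otherwise its $g^+$-length is at least $(1-\delta)^{1/2}(l_0^2+4\ell^{-2})^{1/2}$, which exceeds $l_0$ for large $\ell$. Comparing the two distances gives $d_0(\cM_\ell^-,\cM_\ell^+)\ge c\,\delta_\ell$, with $c>0$ independent of $\ell$. Together with \eqref{close}, this proves the theorem.
\end{proof}

\end{document}
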